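\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A universal Flaherty-Keller formula]{A universal Flaherty-Keller formula and the effective moduli of all elastic composites with rigid inclusions}
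\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all the ways in which the effective elasticity tensor of a composite with rigid inclusions can depend on the material of the matrix, in two and three dimensions and at every volume fraction. Up to closure, these functions are exactly those of finite networks of Flaherty-Keller springs, coupled by arbitrary linear constraints and subject to one inequality involving the volume fraction. One sequence of geometries serves all matrices, isotropic or not, and its inclusions may be disjoint homothetic copies of any given convex body. For isotropic matrices the answer is explicit: a function of the Lam\'e constants is attainable if and only if it has a Stieltjes representation and satisfies a Hashin-Shtrikman bound. We also obtain the exact range of the complex effective tensor for a viscoelastic matrix, and of the effective viscosity tensor of a three-dimensional suspension.
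\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and Motivation}
When rigid inclusions almost touch, most of the elastic energy of a composite is stored in the gaps between them. Flaherty and Keller \cite{FK} used this to compute the effective moduli of a dense rectangular array. Kang and Yu \cite{KY} proved their formula, and Li and Li \cite{LL} reduced the error to $O(1)$ and extended it to $m$-convex inclusions. These results can be read as follows. A gap with normal $n$ and width $\delta(x_1)$, whose sides have relative displacement $a$, acts to leading order as a spring with energy
\begin{equation}\label{FK}
\frac1h\Big(\mu|a|^2+(\lambda+\mu)(a\cdot n)^2\Big),\qquad \frac1h=\int\frac{dx_1}{\delta(x_1)}.
\end{equation}
The geometry enters only through $n$ and $h$, and the formula gives the effective moduli for all Lam\'e constants $(\lambda,\mu)$ at once.

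We ask for the same information about arbitrary geometries. \emph{Which functions of the moduli of the matrix are effective tensors of composites with a given volume fraction of rigid inclusions?} This contains every optimal design problem for the effective tensor of such composites, including problems in which one geometry is used with several materials, or with a viscoelastic material at several frequencies.

For one fixed matrix the question is the $G$-closure problem. The bounds of Hashin and Shtrikman \cite{HS} are attained by sequential laminates \cite{FM}, and every composite is at least as stiff as some such laminate \cite{A}. Building on \cite{MC}, Milton, Harutyunyan and Briane \cite{MHB} characterized part of the $G$-closure. Its completion is Problem 8 of Milton \cite{M21}, and was recently given by Bogdan \cite{B}, for rigid inclusions and also for voids. In that problem the geometry may be adapted to the matrix. Its solution does not say how the effective tensors of one geometry for different matrices are related, or which complex tensors occur.

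Less is known about whole functions. For two isotropic conductors in the plane they are characterized, see \cite[Chapter 18]{M02}. In space this is Problem 3 of \cite{M21}. A criterion in terms of an infinite sequence of resistor networks is given in \cite{B}, where the sufficiency of the known explicit constraints is left open. In elasticity, spectral representations go back to Kantor and Bergman \cite{KB}, and bounds on complex moduli were found in \cite{GM,MB}. To our knowledge, no converse to these representations has been proved. We answer the question above completely for $d=2$ and $d=3$.

\subsection{Formulation of the problem}
Let $d\in\{2,3\}$ and $Y=(0,1)^d$. Periodic means $\Z^d$-periodic, and for a periodic set $D$ we write $|D|$ for the volume of $D\cap Y$. Let $\cS$ be the space of symmetric $d\times d$ matrices, with inner product $(E,F)=\tr(EF)$. We put $a\odot n=\frac12(a\otimes n+n\otimes a)$ and $e(v)=\frac12(\nabla v+(\nabla v)^T)$, and denote by $\Psi=\{\psi: e(\psi)=0\}$ the space of rigid displacements of $\R^d$.

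An elasticity tensor $\bC$ is a symmetric operator on $\cS$. Its acoustic tensor is the symmetric matrix $A_{\bC}(n)$ defined by
$$A_{\bC}(n)a\cdot a=\big(\bC(a\odot n),a\odot n\big).$$
Let $\cC$ be the set of strongly elliptic tensors, those with $A_{\bC}(n)>0$ for all unit vectors $n$. For an isotropic tensor, $A_{\bC}(n)a\cdot a$ is the expression in parentheses in \eqref{FK}.

Let $\cH$ be the space of periodic fields in $H^1_{loc}(\R^d;\R^d)$ with zero mean, normed by $\|\nabla v\|=\|\nabla v\|_{L^2(Y)}$. For $\bC\in\cC$ the energy
$$\cE_{\bC}(v)=\int_Y\big(\bC e(v),e(v)\big)\,dx$$
is comparable to $\|\nabla v\|^2$, by Parseval's identity. Suppose that the rigid phase occupies a periodic measurable set $D$ with $|D|>0$. Let $W_D$ be the closed subspace of all $v\in\cH$ for which $e(v)$ is constant a.e. on $D$, and denote this constant by $-Lv$. Thus $(Lv)x+v$ is a displacement with mean strain $Lv$ and no strain in $D$, and $|Lv|\le|D|^{-1/2}\|\nabla v\|$. Since $e(v)$ has zero mean, the usual cell formula for the effective tensor reads
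\begin{equation}\label{cell}
(\bC^*_DE,E)=(\bC E,E)+\inf\big\{\cE_{\bC}(v):\ v\in W_D,\ Lv=E\big\}.
\end{equation}
This may be infinite, so we work with the inverse of $\bC_D^*-\bC$. For a closed subspace $W\subset W_D$ define a nonnegative symmetric operator $\bT_W(\bC)$ on $\cS$ by
\begin{equation}\label{resp}
\big(\bT_W(\bC)\sigma,\sigma\big)=\max_{v\in W}\big\{2(\sigma,Lv)-\cE_{\bC}(v)\big\},\qquad\sigma\in\cS.
\end{equation}
We call the function $\bT_D:=\bT_{W_D}$ on $\cC$ the \emph{response} of $D$. When $L$ maps $W_D$ onto $\cS$,
$$\bC_D^*=\bC+\bT_D(\bC)^{-1}.$$

Throughout the paper we fix a volume fraction $f\in(0,1)$ and a compact convex set $B\subset\R^d$ with nonempty interior, for instance a ball. We put
$$h_f=\frac{1-f}{f}.$$
A \emph{packing} is the periodic extension of a finite union of pairwise disjoint homothetic copies of $B$ contained in $Y$. Its inclusions are at positive distance from each other, so its effective tensor is finite.

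\subsection{A universal Flaherty-Keller formula}
A \emph{network} consists of unit vectors $n_1,\dots,n_k$, thicknesses $h_1,\dots,h_k>0$, and a linear subspace $V\subset(\R^d)^k$. In analogy with \eqref{FK} and \eqref{cell}, we assign to it the effective energy
$$(\bC E,E)+\inf\Big\{\sum_{i=1}^k\frac{A_{\bC}(n_i)a_i\cdot a_i}{h_i}:\ a\in V,\ \sum_{i=1}^ka_i\odot n_i=E\Big\}.$$
Its response is therefore given by
\begin{equation}\label{net}
\big(\bT(\bC)\sigma,\sigma\big)=\max_{a\in V}\sum_{i=1}^k\Big(2\sigma n_i\cdot a_i-\frac{A_{\bC}(n_i)a_i\cdot a_i}{h_i}\Big).
\end{equation}

\begin{theorem}\label{thm1}
(A universal Flaherty-Keller formula) For a function $\bT$ on $\cC$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\bT$ is a pointwise limit of responses of periodic measurable sets of volume fraction $f$.
\item[(b)] $\bT$ is a pointwise limit of responses of networks with $h_1+\dots+h_k\le h_f$.
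\item[(c)] $\bT$ is a pointwise limit of responses of packings of volume fraction $f$.
\end{enumerate}
\end{theorem}

\begin{remark}
The sets, the networks and the packings do not depend on $\bC$, and the subspace $V$ is arbitrary. In particular, the shape of the inclusions places no restriction on the effective moduli. The inclusions in (c) have many different sizes, and the theorem describes a closure; we do not claim that every limit is attained by a single geometry.
\end{remark}

\subsection{Isotropic, viscoelastic and incompressible matrices}
For an isotropic matrix it is convenient to use the two constants of the Flaherty-Keller formula,
$$\alpha=\mu,\qquad\beta=\lambda+2\mu.$$
Strong ellipticity means $\alpha,\beta>0$, and we write $\bT(\alpha,\beta)$ for $\bT(\bC)$. For a unit vector $n$ define symmetric operators on $\cS$ by
$$(\bS(n)\sigma,\sigma)=|\sigma n|^2-(\sigma n\cdot n)^2,\qquad(\bP(n)\sigma,\sigma)=(\sigma n\cdot n)^2.$$
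For a probability measure $m$ on the unit sphere put
$$\bS_m=h_f\int\bS(n)\,dm(n),\qquad\bP_m=h_f\int\bP(n)\,dm(n).$$

\begin{theorem}\label{thm2}
A function $\bT(\alpha,\beta)$ on $(0,\infty)^2$ is a pointwise limit of responses of periodic measurable sets of volume fraction $f$ if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] There is a finite measure $\nu$ on $[0,1]$, with values in the nonnegative symmetric operators on $\cS$, such that
\begin{equation}\label{stieltjes}
\bT(\alpha,\beta)=\int_{[0,1]}\frac{d\nu(t)}{(1-t)\alpha+t\beta}.
\end{equation}
\item[(ii)] There is a probability measure $m$ on the unit sphere such that
\begin{equation}\label{HS}
\bT(\alpha,\beta)\le\frac{\bS_m}{\alpha}+\frac{\bP_m}{\beta}\quad\mbox{for all }\alpha,\beta>0.
\end{equation}
\end{enumerate}
In that case the sets can be chosen to be packings.
\end{theorem}

\begin{remark}
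Condition (i) is an expansion over the Cosserat spectrum \cite{Mi}, of the same kind as the representation in \cite{KB}. Condition (ii) is the anisotropic Hashin-Shtrikman bound \cite{A}. The new assertion is that there are no other constraints.
\end{remark}

Let $K=\lambda+2\mu/d$ be the bulk modulus of the matrix, and put $s_d=\frac{2}{d+2}$ and $p_d=\frac{4}{d(d+2)}$.

\begin{corollary}\label{cor1}
Two functions $K^*(\alpha,\beta)$ and $\mu^*(\alpha,\beta)$ are the bulk and shear moduli of an isotropic pointwise limit of effective tensors of packings of volume fraction $f$ if and only if $(K^*-K)^{-1}$ and $(\mu^*-\mu)^{-1}$ have the form \eqref{stieltjes}, with nonzero positive scalar measures, and
\begin{equation}\label{HSiso}
\frac1{K^*-K}\le\frac{h_f}{\beta},\qquad\frac1{\mu^*-\mu}\le h_f\Big(\frac{s_d}{\alpha}+\frac{p_d}{\beta}\Big).
\end{equation}
\end{corollary}

Thus knowledge of the effective bulk modulus for every Poisson's ratio of the matrix gives no further information on the effective shear modulus.

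At a fixed frequency a viscoelastic matrix has complex moduli $\alpha_0,\beta_0\neq0$. If $\beta_0/\alpha_0>0$, the problem reduces to the real one by homogeneity. If $\beta_0/\alpha_0\notin\R$, the cell problem of a packing is still uniquely solvable, because a unimodular multiple of its form is coercive. Every complex symmetric tensor can then be written in exactly one way as
$$\bC^*=\bC+\alpha_0\bA+\beta_0\bB,\qquad\bA,\bB\ \mbox{real and symmetric}.$$

\begin{corollary}\label{cor2}
Let $\beta_0/\alpha_0\notin\R$. Then $\bC^*$ is a limit of effective tensors of packings of volume fraction $f$ if and only if $\bA\ge0$, $\bB\ge0$, $\bA+\bB>0$, and the function $(\alpha\bA+\beta\bB)^{-1}$ satisfies \eqref{HS} for some $m$. In particular, the isotropic limits are exactly those with
$$K^*=K+A_1\alpha_0+B_1\beta_0,\qquad\mu^*=\mu+A_2\alpha_0+B_2\beta_0,$$
where $A_1,A_2,B_1,B_2\ge0$ satisfy
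\begin{equation}\label{parabola}
B_1\ge\frac{f}{1-f},\qquad\sqrt{s_dA_2}+\sqrt{p_dB_2}\ge\sqrt{\frac f{1-f}}.
\end{equation}
\end{corollary}

So the complex bulk modulus fills a sector, and the complex shear modulus independently fills a region bounded by two rays and an arc of a parabola.

An incompressible matrix needs a separate argument, since the limit $\beta\to\infty$ need not commute with the limit in the geometry. Let $d=3$, $\mu>0$, and let $\cS_0\subset\cS$ consist of the traceless matrices. The effective viscosity tensor of a packing $D$ is defined on $\cS_0$ by
$$(\bV_DE,E)=\min\Big\{2\mu\int_Y|E+e(v)|^2dx:\ v\in W_D,\ \dv v=0,\ Lv=E\Big\}.$$
Since $\bS_m$ vanishes on multiples of the identity matrix, we may regard it as an operator on $\cS_0$.

\begin{theorem}\label{thm3}
Let $d=3$. A symmetric operator $\bV$ on $\cS_0$ is a limit of effective viscosity tensors of packings of volume fraction $f$ if and only if $\bV>2\mu I$ and $(\bV-2\mu I)^{-1}\le\bS_m/\mu$ for some probability measure $m$.
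\end{theorem}

\subsection{Outline of the Proof of Theorem \ref{thm1}}
The implication from (a) to (b) comes from Fourier series, with each Fourier mode playing the role of a spring. Conversely, given a network, a lamination produces a rigid set $G$ and a finite-dimensional space $W\subset W_G$ such that $\bT_W$ is close to the response of the network. However, $W_G$ is much larger than $W$, so the laminate is too soft. The main step is to suppress all fields outside $W$ by adding a negligible volume of rigid material. This is a purely kinematic statement, and for that reason it serves all matrices at once.

\begin{prop}\label{prop1}
Let $G$ be a nonempty periodic open set, and let $W\subset W_G$ be a finite-dimensional space of Lipschitz fields. There are closed periodic sets $K_j\subset Z_j$, with $|K_j|>0$, $|\partial K_j|=0$ and $|Z_j|\to0$, which have the following properties.
\begin{enumerate}
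\item[(i)] For every $v\in W$ there are $v_j\in W_{K_j\cup(G\setminus Z_j)}$ with $Lv_j=Lv$ and $v_j\to v$ in $\cH$. If $d=3$ and $\dv v=0$, one can also have $\dv v_j=0$.
\item[(ii)] If $v_j\in W_{K_j}$ is bounded in $\cH$ along a sequence $j\to\infty$, then along a subsequence $v_j\rightharpoonup v$ and $Lv_j\to Lv$ for some $v\in W$.
\end{enumerate}
\end{prop}

The set $K_j$ is a system of thin walls made of small cells. Each cell contains a linkage of rigid balls and rods. The cell can follow any $v\in W$, and the motion of the balls on each of its faces records all the coordinates of $v$. Neighboring cells are therefore forced to follow the same element of $W$. The joints are contact points at which the integral in \eqref{FK} diverges, while a Keller-type function shows that rotation about them costs finite energy.

The idea of inserting thin walls into an optimal laminate is taken from \cite{MHB}. The synthesis of linear constraints by trusses is due to Camar-Eddine and Seppecher \cite{CS} in space, and to Guevara Vasquez, Milton and Onofrei \cite{GMO} in the plane. We include a short proof of the version that we need.

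Section \ref{sec2} contains the proofs of Proposition \ref{prop1} and Theorem \ref{thm1}. In Section \ref{sec3} we construct a network from conditions (i) and (ii) of Theorem \ref{thm2} and derive the corollaries. Section \ref{sec4} treats suspensions.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

We begin with two observations. First, if $(1-\epsilon)A_{\bC}(n)\le A_{\bC'}(n)\le(1+\epsilon)A_{\bC}(n)$ for all $n$, then every function of the form \eqref{resp} or \eqref{net} satisfies
$$(1+\epsilon)^{-1}\bT(\bC)\le\bT(\bC')\le(1-\epsilon)^{-1}\bT(\bC),$$
and so does every limit of such functions. Hence pointwise convergence can be tested on a countable dense subset of $\cC$, and a limit of limits is again a limit.

Second, put $h_i=w_i^2$ and $a_i=w_ic_i$. After renaming the subspace, \eqref{net} becomes
\begin{equation}\label{net2}
\big(\bT(\bC)\sigma,\sigma\big)=\max_{c\in V}\sum_{i=1}^k\big(2w_i\,\sigma n_i\cdot c_i-A_{\bC}(n_i)c_i\cdot c_i\big).
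\end{equation}
For fixed $V$ and $n_i$ this is continuous in the weights $w_i\ge0$. So the class in (b) does not change if we allow zero weights in \eqref{net2}, or if we require $\sum h_i<h_f$.

Theorem \ref{thm1} follows from Proposition \ref{prop1} and the next two lemmas.

\begin{lemma}\label{lemF}
If $D$ is periodic and measurable with $|D|=f$, then $\bT_D$ is a pointwise limit of functions \eqref{net2} with $w_i\geq0$ and $\sum w_i^2\le h_f$.
\end{lemma}

\begin{lemma}\label{lemL}
The response of a network with $\sum h_i<h_f$ is a pointwise limit of functions $\bT_W$, where $W\subset W_G$ is a finite-dimensional space of smooth fields and $G$ is a periodic open set with $|G|>f$. If $a_i\cdot n_i=0$ for all $a\in V$ and all $i$, the fields in $W$ are divergence free.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
Clearly (c) implies (a), and (a) implies (b) by Lemma \ref{lemF}. To see that (b) implies (c), it suffices to approximate by packings a function $\bT_W$ as in Lemma \ref{lemL}.

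Take $K_j$ and $Z_j$ from Proposition \ref{prop1}, and put $D_j^+=K_j\cup(G\setminus Z_j)$. Fix $\bC$ and $\sigma$. By property (i),
$$\liminf_{j\to\infty}(\bT_{D_j^+}(\bC)\sigma,\sigma)\ge(\bT_W(\bC)\sigma,\sigma).$$
Let $v_j$ be the maximizer in \eqref{resp} for $W_{K_j}$, so that $\cE_{\bC}(v_j)=(\sigma,Lv_j)$. Property (ii), applied to $v_j/\|\nabla v_j\|$, shows that $|Lv_j|/\|\nabla v_j\|$ is bounded over those $j$ with $v_j\ne0$. Hence $v_j$ is bounded. By (ii) and the weak lower semicontinuity of $\cE_{\bC}$,
$$\limsup_{j\to\infty}(\bT_{K_j}(\bC)\sigma,\sigma)\le(\bT_W(\bC)\sigma,\sigma).$$
Enlarging the rigid set decreases the response. Therefore $\bT_{D_j^+}$ and $\bT_{K_j}$ both converge pointwise to $\bT_W$.

By Vitali's covering theorem, the interior of $K_j\cap Y$ is, up to a null set, a countable union of disjoint homothetic copies of $B$. Let $K_{j,l}$ be the packing formed by the first $l$ of them. For fixed $j$ the maximizers for $K_{j,l}$ are bounded, since $|Lv|\le|K_{j,1}|^{-1/2}\|\nabla v\|$. Their weak limits belong to $W_{K_j}$, because $|\partial K_j|=0$. Thus $\bT_{K_{j,l}}\to\bT_{K_j}$ as $l\to\infty$, and we can choose packings $K_j'\subset K_j$ with $\bT_{K_j'}\to\bT_W$.

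For large $j$ we have $|K_j'|<f<|G\setminus Z_j|$. Add to $K_j'$ a packing in the open set $G\setminus Z_j$ of volume exactly $f-|K_j'|$. It is obtained by taking one of larger volume and shrinking its inclusions. The resulting packing $D_j$ satisfies $|D_j|=f$ and $K_j'\subset D_j\subset D_j^+$. Hence $\bT_{D_j}\to\bT_W$.
\end{proof}

\subsection{Some elementary constructions}

\begin{proof}[Proof of Lemma \ref{lemF}]
Let $\chi$ be the indicator function of $D$. For $\xi\in\Z^d\setminus\{0\}$ put $n_\xi=\xi/|\xi|$, and write the Fourier coefficient of $\chi$ as $\hat\chi(\xi)=fw_\xi\omega_\xi$, with $w_\xi\ge0$ and $|\omega_\xi|=1$. Then $\sum w_\xi^2=f(1-f)/f^2=h_f$. For $v\in W_D$ define $c_\xi,c_\xi'\in\R^d$ by
$$c_\xi+\mathrm{i}c_\xi'=-2\pi\mathrm{i}\,|\xi|\,\overline{\omega_\xi}\,\hat v(\xi).$$
The Fourier coefficients of $e(v)$ are $-\omega_\xi(c_\xi+\mathrm{i}c_\xi')\odot n_\xi$, and $Lv=-f^{-1}\int_Y\chi\,e(v)\,dx$ is real. By Parseval's identity,
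\begin{equation}\label{fourier}
Lv=\sum_\xi w_\xi\,c_\xi\odot n_\xi,\qquad
\cE_{\bC}(v)=\sum_\xi\big(A_{\bC}(n_\xi)c_\xi\cdot c_\xi+A_{\bC}(n_\xi)c'_\xi\cdot c'_\xi\big).
\end{equation}
Let $W\subset W_D$ be finite-dimensional. For each $0<|\xi|\le R$ take two springs with normal $n_\xi$ and weights $w_\xi$ and $0$, and let $V$ be the image of $W$ under $v\mapsto(c_\xi,c'_\xi)_{0<|\xi|\le R}$. As $R\to\infty$, the truncated sums in \eqref{fourier} converge uniformly on the unit sphere of $W$. So the corresponding functions \eqref{net2} converge to $\bT_W$. It remains to let $W$ run through an increasing sequence of subspaces with dense union in $W_D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemL}]
We use the sequential laminates of \cite{FM}, keeping track of the fields. Put $t_0=1$, $t_i=(1+h_1+\dots+h_i)^{-1}$ and $\theta_i=t_i/t_{i-1}$. Then
\begin{equation}\label{ti}
t_k>f,\qquad t_{i-1}\frac{\theta_i}{1-\theta_i}=\frac1{h_i}.
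\end{equation}
Fix a small $\epsilon>0$. By smoothing the mean-zero step function with values $-1$ and $\theta_i/(1-\theta_i)$, we find a smooth $1$-periodic function $s_i$ with
$$s_i''=-1\ \mbox{ on }(0,\theta_i),\qquad\Big|\int_0^1(s_i'')^2dt-\frac{\theta_i}{1-\theta_i}\Big|<\epsilon.$$
Let $G_0=\R^d$. Given a periodic open set $G_{i-1}$, choose $\zeta\in C_c^\infty(G_{i-1}\cap Y)$ with $0\le\zeta\le1$, equal to $1$ on an open set $U$ of volume greater than $|G_{i-1}|-\epsilon$. For large $N$ put $\phi=N^{-2}\zeta(x)s_i(Nn_i\cdot x)$. For $a\in\R^d$ and $a'=a-(a\cdot n_i)n_i$ define
$$v_i[a]=(n_i\cdot\nabla\phi)\,a-(a'\cdot\nabla\phi)\,n_i,\qquad G_i=\{x\in U:\ Nn_i\cdot x\in(0,\theta_i)+\Z\},$$
and extend both periodically. Then $v_i[a]\in\cH$, $\dv v_i[a]=(a\cdot n_i)(n_i\cdot\nabla)^2\phi$, and
$$\nabla v_i[a]=\zeta\,s_i''(Nn_i\cdot x)\,a\otimes n_i+O(|a|/N)\quad\mbox{in }Y,$$
with no error term in $U$. In particular $e(v_i[a])=-a\odot n_i$ on $G_i$.

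As $N\to\infty$, we have $|G_i|\to\theta_i|U|$, $\nabla v_i[a]\rightharpoonup0$ in $L^2(Y)$, and
$$\int_Y\zeta^2s_i''(Nn_i\cdot x)^2dx\to\int_Y\zeta^2dx\int_0^1(s_i'')^2dt.$$
The weak convergence makes the cross terms with $v_1,\dots,v_{i-1}$ small. Choose $N$ large enough at each step, independently of $\bC$, and put $G=G_k$ and $v[a]=\sum_iv_i[a_i]$ for $a\in V$. Using \eqref{ti}, we obtain $|G|=t_k+O(\epsilon)$, $v[a]\in W_G$, and
$$Lv[a]=\sum_ia_i\odot n_i,\qquad\cE_{\bC}(v[a])=\sum_i\frac{A_{\bC}(n_i)a_i\cdot a_i}{h_i}+O(\epsilon|\bC||a|^2).$$
Take $W=\{v[a]:a\in V\}$ and let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}
We first construct the linkage in one cell, which we identify with $Y$. Fix a finite set $P$ of \emph{terminals}, lying in the relative interiors of the faces of $Y$. A \emph{framework} consists of finitely many nodes, namely the terminals and some points of $Y$, and of bars joining some pairs of nodes. A \emph{flex} assigns a vector $z(p)\in\R^d$ to each node so that
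$$(z(p)-z(q))\cdot(p-q)=0\quad\mbox{for every bar }pq.$$
This equation holds if and only if some $\psi\in\Psi$ agrees with $z$ at $p$ and $q$. If a set of nodes spans $\R^d$ affinely and all its pairs are joined, its flexes are the restrictions of elements of $\Psi$. We call a framework \emph{embedded} if the open segments of its bars lie in $Y$, are pairwise disjoint, and contain no node.

\begin{lemma}\label{lemT}
Let $M\subset(\R^d)^P$ be a linear subspace containing the restrictions of all $\psi\in\Psi$. There is an embedded framework whose flexes, restricted to $P$, form exactly $M$.
\end{lemma}

\begin{proof}
By a \emph{force} we mean a pair $\varphi=(p,g)$ with $p\in\overline Y$ and $g\ne0$ whose line $p+\R g$ meets $Y$. Put $\varphi(z)=g\cdot z(p)$, and let $[\varphi]\in\Psi^*$ be the restriction of this functional to $\Psi$. It is nonzero, and it does not change when $p$ moves along the line of $\varphi$.

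We claim that if $[\varphi_1]+\dots+[\varphi_k]=0$, where $\varphi_i=(p_i,g_i)$, then the equation
\begin{equation}\label{impose}
\varphi_1(z)+\dots+\varphi_k(z)=0
\end{equation}
can be \emph{imposed}. This means that one can add bars, and new nodes in $Y$ avoiding any given finite set, so that $z$ has an extension satisfying the new bar equations if and only if \eqref{impose} holds.

\emph{Step 1. The $[\varphi_i]$ span a space of dimension $k-1$.} Choose distinct new nodes $q_i$ on the lines of the $\varphi_i$, and join $p_i$ to $q_i$. Add $d+1$ affinely independent new nodes, and join all pairs of new nodes. Then $z$ extends if and only if there is $\psi\in\Psi$ with $\varphi_i(z)=\varphi_i(\psi)$ for all $i$. By assumption, the range of $\psi\mapsto(\varphi_i(\psi))_i$ is the hyperplane of vectors with zero sum. So this is \eqref{impose}.

\emph{Step 2. All the forces have the same line.} We use the funicular polygon of graphic statics. Let $o\in Y$ be a point of this line, and let $g_0'\ne0$ be orthogonal to it. For $1\le i\le k$ put $g_i'=g_0'+g_1+\dots+g_i$, so that $g_k'=g_0'$. Choose distinct new nodes $q_i\in o+\R g_i'$, and put $\gamma_i=(q_i,g_i')$ and $\gamma_0=\gamma_k$. The lines of $\varphi_i$, $\gamma_{i-1}$ and $\gamma_i$ pass through $o$. Hence $[\varphi_i]+[\gamma_{i-1}]-[\gamma_i]=0$, and these three functionals span a plane. By Step 1 we can impose
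$$\varphi_i(z)=\gamma_i(z)-\gamma_{i-1}(z),\qquad1\le i\le k.$$
The numbers $\gamma_1(z),\dots,\gamma_k(z)$ are free unknowns, so this system is solvable if and only if \eqref{impose} holds.

\emph{Step 3. The general case.} Let $d_*=\dim\Psi$. The map $(p,g)\mapsto[(p,g)]$ is polynomial on $Y\times\R^d$ and its image spans $\Psi^*$, so the image is not contained in a finite union of proper subspaces. Choose forces $\ell_1,\dots,\ell_{d_*}$ successively, so that $[\ell_l]$ lies in no proper subspace spanned by some of the $[\varphi_i]$ and $[\ell_1],\dots,[\ell_{l-1}]$. Then the $[\ell_l]$ form a basis, and they still do if any one of them is replaced by some $[\varphi_i]$. Hence
$$[\varphi_i]=\sum_lc_{il}[\ell_l],\qquad c_{il}\ne0,\qquad\sum_ic_{il}=0.$$
Choose distinct new nodes $q_{il}$ on the line of $\ell_l$, and let $\gamma_{il}$ be the force at $q_{il}$ whose vector is $c_{il}$ times that of $\ell_l$. By Steps 1 and 2 we can impose
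$$\sum_l\gamma_{il}(z)=\varphi_i(z)\ \mbox{ for each }i,\qquad\sum_i\gamma_{il}(z)=0\ \mbox{ for each }l.$$
A matrix with row sums $\varphi_i(z)$ and zero column sums exists if and only if \eqref{impose} holds. This proves the claim.

The space $M$ is defined by finitely many linear equations, all satisfied on $\Psi$. Each has the form \eqref{impose}, since for $p\in P$ the vectors $q-p$ with $q\in Y$ span $\R^d$. Imposing them all, we obtain a framework whose flexes restrict to $M$.

\emph{Step 4. Embedding.} We use two devices from \cite{MS}. Replace every bar $pq$ by $d$ new nodes in $Y$, joined to each other and to $p$ and $q$. Choose these nodes one after another in general position. The two simplices so formed have a common facet and move rigidly together, so they are equivalent to the bar $pq$. Now all open segments lie in $Y$ and contain no node. For $d=3$ they are disjoint. For $d=2$ they cross only transversally, two at a time, and we subdivide them by a node at each crossing. The components of $z$ along the two crossing bars determine its value at such a node, so this neither adds nor removes a constraint.
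\end{proof}

Next we replace an embedded framework by rigid bodies. Put
$$\delta(s)=s^2\log(1/s),\qquad\delta(0)=0.$$
To each node $p$ we assign the closed ball of radius $r$ about $p$. To each bar $pq$, with $\tau=(q-p)/|q-p|$, we assign the rod
$$\big\{p+t\tau+y:\ y\perp\tau,\ |y|\le\rho,\ r+\delta(|y|)\le t\le|q-p|-r-\delta(|y|)\big\}.$$
We take first $r$ and then $\rho$ small. Then the rods and the nonterminal balls lie in $Y$. The bodies are disjoint, except that every rod touches each of its two balls at one point.

\begin{lemma}\label{lemB}
{\rm(a)} If $u\in H^1_{loc}(\R^d;\R^d)$ is a rigid displacement on each body, then the means of $u$ over the balls form a flex.

{\rm(b)} For every flex $z$ there is $\tilde z\in H^1(\R^d;\R^d)$ which equals the constant $z(p)$ on the ball about each node $p$ and is a rigid displacement on each rod. For $d=3$ one can take $\dv\tilde z=0$.
\end{lemma}

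\begin{proof}
Near a contact point choose coordinates $x=(x',x_d)$, centered at that point, in which the rod is $\{x_d\le-\delta(|x'|)\}$ and the ball lies in $\{x_d\ge0\}$. The width of the gap is at most $C\delta(|x'|)$.

(a) Let $\psi_0$ and $\psi_1$ be the displacements of the rod and of the ball. If $\psi_0(0)\ne\psi_1(0)$, the Cauchy-Schwarz inequality on vertical segments gives, for some $c,s_0>0$,
$$\int_{|x|<1}|\nabla u|^2dx\ge c\int_{|x'|<s_0}\frac{dx'}{\delta(|x'|)}=\infty,$$
since $d\le3$. So the displacements agree at every contact point. The tangential component of a rigid displacement is constant along a line, and its mean over a ball is its value at the center. Applying this along each bar proves (a).

(b) On the rod $pq$ take a rigid displacement which equals $z(p)$ and $z(q)$ at the respective contact points. It exists because $z$ is a flex. Let $\Theta$ be smooth, with $\Theta(t)=0$ for $t\le-2/3$ and $\Theta(t)=1$ for $t\ge-1/3$. The Keller-type function $\theta(x)=\Theta(x_d/\delta(|x'|))$ is smooth in a punctured neighborhood of the contact point. Its derivatives vanish outside $\Omega=\{-\delta(|x'|)<x_d<0\}$, and in $\Omega$
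$$|\nabla^l\theta|\le C\delta(|x'|)^{-l},\qquad l=1,2.$$

For $d=2$ we use the field $\psi_0+\theta(\psi_1-\psi_0)$ near the contact point. As $\psi_1-\psi_0=O(|x|)$, its gradient in $\Omega$ is $O(|x'|/\delta)$, and its energy is finite because $\int|x'|^2\delta^{-1}dx'<\infty$. Near every other point of the two bodies at which it is defined, it agrees with the displacement of that body. So these fields and the rigid displacements fit together on a neighborhood of the union of the bodies. Multiplication by a cutoff function gives $\tilde z$.

For $d=3$ we apply the same construction to vector potentials. On each body write the displacement as the curl of a smooth field. At a contact point the difference $F$ of the two potentials has zero curl, so its Taylor polynomial of degree one is a gradient. By adding gradients, supported near the contact points, to the potentials of the rods, we arrange that $F=O(|x|^2)$. Then $|\nabla^2(\theta F)|\le C|x'|^2/\delta^2$ in $\Omega$, and
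$$\int_{|x'|<s_0}\frac{|x'|^4}{\delta(|x'|)^3}\,dx'=2\pi\int_0^{s_0}\frac{ds}{s\log^3(1/s)}<\infty.$$
Thus the potential, glued and cut off as before, belongs to $H^2(\R^3)$. Its curl is $\tilde z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Fix a basis $\{v^l\}$ of $W$, and for $v=\sum q_lv^l$ put $|v|_W=|q|$. The constants $C$ below do not depend on $j$ or $v$.

\emph{Step 1. Construction of $K_j$.} For $1\le i\le d$ choose a finite set $P_i$ in the relative interior of the face $\{x_i=0\}$ of $Y$. We require that it contain $d$ affinely independent points and that $d\cdot\#P_i\ge\dim W+\dim\Psi$. Restriction to $P_i$ is injective on $\Psi$. So there is a linear map $\Xi_i:W\to(\R^d)^{P_i}$ such that
\begin{equation}\label{code}
(v,\psi)\mapsto\Xi_iv+\psi|_{P_i}\quad\mbox{is injective on }W\times\Psi.
\end{equation}
The set of terminals of $Y$ is $P=\bigcup_i\big(P_i\cup(P_i+e_i)\big)$.

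Let $\eta=j^{-2}$, and let $\Sigma_j$ be the union of the hyperplanes $\{x_i\in j^{-1}\Z\}$. A cell $x_0+\eta Y$ with $x_0\in\eta\Z^d$ is called \emph{active} if its closure meets $\Sigma_j$. Any two active cells in $\R^d$ are joined by a chain of active cells with common faces. Put $Z_j=\{x:\operatorname{dist}(x,\Sigma_j)\le2\eta\}$, so that $|Z_j|\le4d/j$.

For $v=\sum q_lv^l\in W$, $x_0\in\eta\Z^d$ and $p\in P_i$ define
$$b_v(x_0)=(Lv)x_0+\eta\sum_lq_l\Big\lfloor\frac{v^l(x_0)}{\eta}\Big\rfloor,\qquad z_v(x_0+\eta p)=b_v(x_0)+\eta\,(\Xi_iv)(p),$$
where the integer part is taken componentwise. This defines $z_v$, linearly in $v$, at the terminals of all cells. With $u=(Lv)x+v$ we have
\begin{equation}\label{zv}
|b_v(x_0)-u(x_0)|+|z_v(y)-u(y)|\le C\eta|v|_W,\qquad z_v(y+\xi)=z_v(y)+(Lv)\xi
\end{equation}
for every terminal $y$ and every $\xi\in\Z^d$. Since $b_v(x_0)$ does not depend on $p$, \eqref{code} shows that
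\begin{equation}\label{read}
\mbox{the values of $z_v+\psi$ on the terminals of one face determine $v$ and $\psi$.}
\end{equation}

For the cell $x_0+\eta Y$ put $\hat z_v(p)=\eta^{-1}\big(z_v(x_0+\eta p)-b_v(x_0)\big)$, $p\in P$. The linear map $v\mapsto\hat z_v$ depends only on the integer vectors
$$\lfloor v^l(x_0+\eta e_i)/\eta\rfloor-\lfloor v^l(x_0)/\eta\rfloor.$$
These are bounded, because the $v^l$ are Lipschitz. So only finitely many such maps occur, over all cells and all $j$. For each of them fix an embedded framework given by Lemma \ref{lemT} with
$$M=\{\hat z_v+\psi|_P:\ v\in W,\ \psi\in\Psi\}.$$
Use the same $r$ and $\rho$ for all of them. We take $r$ so small that the closed balls of radius $2r$ about the terminals are disjoint and each meets only one face. Place in every active cell the bodies of its framework, scaled by $\eta$. Two active cells with a common face share the balls on that face. Let $K_j$ be the union of all these bodies. It is closed and periodic, $K_j\subset Z_j$, $|K_j|>0$ and $|\partial K_j|=0$.

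\emph{Step 2. Proof of {\rm(i)}.} We modify $u=(Lv)x+v$ twice. Let $\zeta_1\in C_c^\infty(B_{2r}(0))$ equal $1$ on $B_r(0)$. For every terminal $y$ of an active cell, add to $u$ the field
$$\zeta_1\big((x-y)/\eta\big)\big(z_v(y)-u(x)\big).$$
The resulting field $u'$ equals $z_v(y)$ on the ball about $y$, and $|\nabla u'|\le C|v|_W$ by \eqref{zv}.

In an active cell consider $g(x)=\eta^{-1}\big(u'(x_0+\eta x)-b_v(x_0)\big)$, which satisfies $\|g\|_{H^1(Y)}\le C|v|_W$. Extend $\hat z_v$ to a flex, and let $\tilde z$ be the field of Lemma \ref{lemB}(b). Both choices can be made linear in $v$, and there are finitely many frameworks, so $\|\tilde z\|_{H^1}\le C|v|_W$. Fix a closed cube $Y'\subset Y$, concentric with $Y$ and at distance less than $r$ from $\partial Y$, which contains all rods and nonterminal balls. Let $\zeta_2\in C_c^\infty(Y)$ equal $1$ on $Y'$, and replace $g$ by $g+\zeta_2(\tilde z-g)$. This changes nothing on the terminal balls, where $\tilde z=g$.

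After scaling back we obtain a field $u_j$ which is a rigid displacement on every body and equals $u$ outside $Z_j$. The difference $u_j-u$ is periodic. There are at most $C\eta^{-d}/j$ active cells in $Y$, so
$$\|\nabla(u_j-u)\|^2\le C|v|_W^2/j.$$
We take for $v_j$ the field $u_j-(Lv)x$ minus its mean.

Suppose now that $d=3$ and $\dv v=0$. Then $\tr Lv=0$ and $\dv u=0$. We correct the divergence after each modification, working in the rescaled variables and taking $\dv\tilde z=0$. The first modification creates a divergence supported in the shell $B_{2r}\setminus B_r$. The second creates one supported in $Y$ minus $Y'$ and the terminal balls. Both regions are fixed connected Lipschitz domains; for the second we use $d=3$. Both divergences have zero integral, being divergences of compactly supported fields. By Bogovskii's theorem \cite[Theorem III.3.1]{G}, a function in $L^2$ with zero integral on such a domain is the divergence of a field in $H_0^1$, whose norm is bounded by a constant times the $L^2$ norm of the function. Subtracting these fields preserves the estimates and the final values on the bodies, and gives $\dv v_j=0$.

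\emph{Step 3. Proof of {\rm(ii)}.} The field $u_j=(Lv_j)x+v_j$ is a rigid displacement on each body. By Lemma \ref{lemB}(a), for every active cell there are $\bar v_j\in W$ and $\psi_j\in\Psi$ such that
\begin{equation}\label{means}
\frac1{|B_{r\eta}|}\int_{B_{r\eta}(y)}u_j\,dx=z_{\bar v_j}(y)+\psi_j(y)
\end{equation}
at all its terminals $y$. By \eqref{read}, the pair $(\bar v_j,\psi_j)$ is the same for two active cells with a common face, hence for all active cells. Comparing \eqref{means} at $y$ and $y+\xi$, $\xi\in\Z^d$, we find $Lv_j-L\bar v_j=\nabla\psi_j$. The left side is symmetric and the right side is antisymmetric. Hence $Lv_j=L\bar v_j$, and $\psi_j$ is constant.

Put $w=v_j-\bar v_j-\psi_j$. By \eqref{zv} and \eqref{means}, its mean over each terminal ball has length at most $C\eta|\bar v_j|_W$. Apply the Poincar\'e inequality on each active cell, enlarged by a factor $3$, and sum over the cells in $\Pi=\{x\in Y:\ x_1\in(0,\eta)+j^{-1}\Z\}$. This gives
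$$\int_\Pi|w|^2dx\le C\eta^2\big(\|\nabla w\|^2+|\bar v_j|_W^2\big).$$
Integration along lines parallel to $e_1$ yields
$$\int_Y|w|^2dx\le\frac{2}{j\eta}\int_\Pi|w|^2dx+\frac2{j^2}\|\nabla w\|^2.$$
Since $v_j-\bar v_j$ has zero mean, we conclude that
$$\|v_j-\bar v_j\|_{L^2(Y)}\le\|w\|_{L^2(Y)}\le\frac Cj\big(\|\nabla v_j\|+|\bar v_j|_W\big).$$
On $W$ the norm $|\cdot|_W$ is equivalent to the $L^2$ norm. So $\bar v_j$ is bounded, and a subsequence converges to some $v\in W$. Along it $v_j\to v$ in $L^2(Y)$, hence weakly in $\cH$, and $Lv_j=L\bar v_j\to Lv$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

In view of Theorem \ref{thm1}, the remaining problem is algebraic. We have to pass from the inequalities \eqref{HS}, one for each matrix material, to a single subspace $V$. Two lemmas on finite-dimensional Euclidean spaces do this. The first is a form of Douglas's factorization lemma \cite{D}. Splittings of the kind in the second are known in operator space theory, compare \cite{PS}.

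\begin{lemma}\label{lemD}
Let $L:X\to\cS$ and $\Lambda:X'\to\cS$ be linear, with $LL^*\le\Lambda\Lambda^*$ and $\dim\ker\Lambda\ge\dim X$. Then $L=\Lambda U$ for an isometry $U:X\to X'$.
\end{lemma}

\begin{proof}
The map $\Lambda^*\sigma\mapsto L^*\sigma$ is a well-defined contraction from $(\ker\Lambda)^\perp$ to $X$. Its adjoint $U_0$ satisfies $\Lambda U_0=L$. Take $U=U_0+\iota\,(I-U_0^*U_0)^{1/2}$, where $\iota:X\to\ker\Lambda$ is an isometry.
\end{proof}

\begin{lemma}\label{lemS}
Let $0\le T\le I$ be a symmetric operator on $X$, and put $J_1=(I-T)^{1/2}$ and $J_2=T^{1/2}$. Let $L:X\to\cS$ be linear, and suppose that $\bS,\bP\ge0$ satisfy
$$L(J_1^2+\beta J_2^2)^{-1}L^*\le\bS+\beta^{-1}\bP\quad\mbox{for all }\beta>0.$$
Then $L=L_1J_1+L_2J_2$ for some $L_1,L_2$ with $L_1L_1^*\le\bS$ and $L_2L_2^*\le\bP$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of pairs $(\bS',\bP')$ of symmetric operators for which there is a decomposition $L=L_1J_1+L_2J_2$ with $L_1L_1^*\le\bS'$ and $L_2L_2^*\le\bP'$. It is nonempty (take $L_l=LJ_l$), closed and convex, and it is stable under the addition of nonnegative pairs. If $(\bS,\bP)\notin\mathcal K$, there are symmetric operators $F_1,F_2$ with
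\begin{equation}\label{sep}
\tr(F_1\bS+F_2\bP)<\inf_{\mathcal K}\tr(F_1\bS'+F_2\bP').
\end{equation}
Necessarily $F_1,F_2\ge0$. Adding a small multiple of $I$ to both does not decrease the right side, so we may assume $F_1,F_2>0$. By simultaneous diagonalization there are a basis $\{\sigma_i\}$ of $\cS$ and numbers $\beta_i>0$ with
$$F_1=\sum_i\sigma_i\otimes\sigma_i,\qquad F_2=\sum_i\beta_i^{-1}\sigma_i\otimes\sigma_i.$$
Put $x_i=(J_1^2+\beta_iJ_2^2)^{-1}L^*\sigma_i$, and define $L_1,L_2$ by $L_1^*\sigma_i=J_1x_i$ and $L_2^*\sigma_i=\beta_iJ_2x_i$. Then $J_1L_1^*+J_2L_2^*=L^*$, and
\begin{align*}
\tr(F_1L_1L_1^*+F_2L_2L_2^*)&=\sum_i\big(|J_1x_i|^2+\beta_i|J_2x_i|^2\big)=\sum_i(Lx_i,\sigma_i)\\
&\le\sum_i\big((\bS+\beta_i^{-1}\bP)\sigma_i,\sigma_i\big)=\tr(F_1\bS+F_2\bP).
\end{align*}
This contradicts \eqref{sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Necessity.} Define $\Gamma_{\bC}(n)$ by $(\Gamma_{\bC}(n)\sigma,\sigma)=A_{\bC}(n)^{-1}\sigma n\cdot\sigma n$. Dropping the constraint $a\in V$ in \eqref{net} gives $\bT(\bC)\le\sum h_i\Gamma_{\bC}(n_i)$. By Theorem \ref{thm1} and the weak compactness of probability measures, for every $D$ with $|D|=f$ there is $m$ such that
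\begin{equation}\label{HSgen}
\bT_D(\bC)\le h_f\int\Gamma_{\bC}(n)\,dm(n)\quad\mbox{for all }\bC\in\cC.
\end{equation}
For isotropic $\bC$ we have $\Gamma_{\bC}(n)=\bS(n)/\alpha+\bP(n)/\beta$, so $\bT_D$ satisfies (ii).

For periodic fields, $\|\dv v\|\le\|\nabla v\|$ and $\cE_{\bC}(v)=\alpha\|\nabla v\|^2+(\beta-\alpha)\|\dv v\|^2$. Let $T$ be the self-adjoint operator on $W_D$ with quadratic form $\|\dv v\|^2$. Then $0\le T\le I$ and
\begin{equation}\label{LT}
\bT_D(\alpha,\beta)=L\big(\alpha(I-T)+\beta T\big)^{-1}L^*.
\end{equation}
The spectral theorem gives (i), with a measure $\nu_D$ whose total mass $\bT_D(1,1)$ is bounded by (ii). Both conditions therefore pass to pointwise limits, by weak compactness.

\emph{Sufficiency.} Write $d\nu=R(t)^2d\varrho$, where $\varrho=\tr\nu$ and $R(t)\ge0$ is symmetric. On $L^2(\varrho;\cS)$ let $T$ be multiplication by $t$, and let $Lx=\int Rx\,d\varrho$. By (i),
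\begin{equation}\label{model}
(\bT(\alpha,\beta)\sigma,\sigma)=\max_x\big\{2(\sigma,Lx)-\alpha\langle(I-T)x,x\rangle-\beta\langle Tx,x\rangle\big\}.
\end{equation}
Restrict $x$ to an increasing sequence of finite-dimensional subspaces with dense union. The resulting functions increase to $\bT$, so they satisfy (ii) with the same $m$. It is thus enough to treat \eqref{model} on a finite-dimensional space $X$, with $T$ replaced by its compression. Lemma \ref{lemS} then gives
$$L=L_1J_1+L_2J_2,\qquad L_1L_1^*\le\bS_m,\qquad L_2L_2^*\le\bP_m.$$

By Carath\'eodory's theorem there are finitely many unit vectors $n_i$ and weights $w_i\ge0$ with
\begin{equation}\label{cara}
\sum_iw_i^2=h_f,\qquad\sum_iw_i^2\bS(n_i)=\bS_m,\qquad\sum_iw_i^2\bP(n_i)=\bP_m.
\end{equation}
Append $\dim X$ springs of weight zero, and let $k$ be the total number. Split $(\R^d)^k=X_1\oplus X_2$, where $c\in X_1$ if $c_i\perp n_i$ for all $i$, and $c\in X_2$ if $c_i\parallel n_i$ for all $i$. Let $\Lambda_1,\Lambda_2$ be the restrictions to $X_1,X_2$ of $\Lambda c=\sum_iw_ic_i\odot n_i$. Since $(\Lambda^*\sigma)_i=w_i\sigma n_i$, we have
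$$\Lambda_1\Lambda_1^*=\bS_m,\qquad\Lambda_2\Lambda_2^*=\bP_m,\qquad\dim\ker\Lambda_l\ge\dim X.$$
By Lemma \ref{lemD}, $L_l=\Lambda_lU_l$ with isometries $U_l:X\to X_l$. Let $V$ consist of all vectors $c=U_1J_1x+U_2J_2x$ with $x\in X$. For these,
$$\Lambda c=Lx,\qquad\sum_iA_{\bC}(n_i)c_i\cdot c_i=\alpha|J_1x|^2+\beta|J_2x|^2.$$
So \eqref{net2} coincides with \eqref{model} for every isotropic $\bC$, and Theorem \ref{thm1} provides the packings.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The responses are bounded by \eqref{HS}. Hence effective tensors of packings converge to a finite limit exactly when their responses converge to an invertible one. If $\bT$ is isotropic, averaging over rotations allows us to take $\nu$ isotropic and $m$ uniform. For uniform $m$, the operators $\bS_m/h_f$ and $\bP_m/h_f$ have the eigenvalues $0$ and $\frac1d$ on multiples of the identity matrix, and $\frac1{d+2}$ and $\frac2{d(d+2)}$ on traceless matrices. The corresponding eigenvalues of $\bT^{-1}$ are $d(K^*-K)$ and $2(\mu^*-\mu)$. So \eqref{HS} becomes \eqref{HSiso}, and Theorem \ref{thm2} applies.
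\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For complex moduli the cell problem of a packing asks for $v$ and $\sigma$ with $Lv=E$ and $(\alpha(I-T)+\beta T)v=L^*\sigma$, and then $(\bC_D^*-\bC)E=\sigma$. So $(\bC_D^*-\bC)^{-1}$ is still given by \eqref{LT}, and by \eqref{stieltjes} with $\nu=\nu_D$.

Suppose that $\bC^*$ is a limit. Passing to a subsequence of the measures, we obtain a function $\bT$ which satisfies (i) and (ii), and for which $\bT_0=\bT(\alpha_0,\beta_0)$ is the inverse of $\bC^*-\bC$. Put $\ell(t)=(1-t)\alpha_0+t\beta_0$ and $F(t)=\bT_0^{-1}/\ell(t)$. The Hermitian adjoint of $\bT_0$ is $\int d\nu/\bar\ell$, so
$$\int d\nu\,F=I,\qquad\int\ell\,F^*d\nu\,F=\bT_0^{-1}.$$
Thus $\bC^*-\bC=\alpha_0\bA+\beta_0\bB$, with the nonnegative Hermitian operators
$$\bA=\int(1-t)\,F^*d\nu\,F,\qquad\bB=\int t\,F^*d\nu\,F.$$
Since $\bT_0$ is symmetric, $\alpha_0\operatorname{Im}\bA+\beta_0\operatorname{Im}\bB=0$, and so $\bA$ and $\bB$ are real. For $\sigma,E\in\cS$ and $\alpha,\beta>0$, the Cauchy-Schwarz inequality gives
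$$(\sigma,E)^2=\Big|\int(\sigma,d\nu\,FE)\Big|^2\le\big(\bT(\alpha,\beta)\sigma,\sigma\big)\,\big((\alpha\bA+\beta\bB)E,E\big).$$
Hence $\alpha\bA+\beta\bB>0$, and its inverse is at most $\bT(\alpha,\beta)$, which satisfies \eqref{HS}.

Conversely, the function $(\alpha\bA+\beta\bB)^{-1}$ has the form \eqref{LT} with $L=(\bA+\bB)^{-1/2}$ and $T=L\bB L$. If it satisfies \eqref{HS}, then by Theorem \ref{thm2} it is the limit of responses of packings $D_j$ for $\alpha,\beta>0$. Every weak limit of the measures $\nu_{D_j}$ represents it there, and hence also at $(\alpha_0,\beta_0)$, by homogeneity and analytic continuation in $\beta/\alpha$. Therefore $\bC^*_{D_j}\to\bC+\alpha_0\bA+\beta_0\bB$.

If $\bC^*$ is isotropic, so are $\bA$ and $\bB$. By \eqref{HSiso}, the condition is then that
$$A_1\alpha+B_1\beta\ge\frac{\beta}{h_f},\qquad(A_2\alpha+B_2\beta)\Big(\frac{s_d}\alpha+\frac{p_d}\beta\Big)\ge\frac1{h_f}\quad\mbox{for all }\alpha,\beta>0.$$
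The infimum of the last product is $(\sqrt{s_dA_2}+\sqrt{p_dB_2})^2$, and \eqref{parabola} follows.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

Let $\bT_D^0$ be defined on $\cS_0$ by \eqref{resp}, with the energy $2\mu\|e(v)\|^2$ and the space of divergence-free fields in $W_D$. For a packing, $\bT_D^0=(\bV_D-2\mu I)^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm3}]
If $\dv v=0$, the vectors $c_\xi$ and $c'_\xi$ in \eqref{fourier} are orthogonal to $n_\xi$. Maximizing over all such vectors gives $\bT_D^0\le\mu^{-1}\sum_\xi w_\xi^2\,\bS(n_\xi)$, which has the form $\bS_m/\mu$. This bound passes to limits, and it proves the necessity.

Conversely, let $\bT=(\bV-2\mu I)^{-1}$ satisfy $0<\bT\le\bS_m/\mu$. Take springs as in \eqref{cara}, and append $\dim\cS_0$ springs of weight zero. With $X_1$ and $\Lambda_1$ as above, Lemma \ref{lemD} gives an isometry $U:\cS_0\to X_1$ with $\Lambda_1U=(\mu\bT)^{1/2}$. Let $V$ be the range of $U$. For an isotropic matrix with shear modulus $\mu$, the right side of \eqref{net2} is
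$$\max_{x\in\cS_0}\big\{2(\sigma,(\mu\bT)^{1/2}x)-\mu|x|^2\big\}=(\bT\sigma,\sigma).$$
Since $V\subset X_1$, a small change of the weights and Lemma \ref{lemL} approximate $\bT$ by operators $\bT_W$, where $W\subset W_G$ consists of smooth divergence-free fields and $|G|>f$.

Now repeat the proof of Theorem \ref{thm1} with $\bT^0$ in place of $\bT$. Proposition \ref{prop1}(i) supplies divergence-free test fields, and Proposition \ref{prop1}(ii) applies without change. The condition $\dv v=0$ is preserved under the weak limits in the covering argument. We obtain packings of volume fraction $f$ whose operators $\bT^0_{D_j}$ converge to $\bT_W$, and by a diagonal argument to $\bT$. As $\bT$ is invertible, $\bV_{D_j}\to\bV$.
\end{proof}

\begin{remark}
Fix any $\bC\in\cC$, and apply Lemma \ref{lemD} in the same way to $\Lambda$ on $(\R^d)^k$, with the norm given by $\sum_iA_{\bC}(n_i)c_i\cdot c_i$. It follows that the limits of $\bT_D(\bC)$ at volume fraction $f$ are exactly the nonnegative operators that lie below the right side of \eqref{HSgen} for some $m$. For an isotropic matrix this is the $G$-closure problem already settled in \cite{B}.
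\end{remark}

\end{document}
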